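\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\def\Q{\mathbf{Q}}
\def\Ftwo{\mathbf{F}_2}
\def\cB{\mathcal{B}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\fa{\mathfrak{a}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\rk{\mathrm{rk}}
\def\dimtwo{\dim_{\Ftwo}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

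\title[Maximal growth of Shafarevich-Tate groups]{The maximal growth of Shafarevich-Tate groups in a fixed extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve of discriminant $\Delta$ over a number field $F$, and let $K \neq F(\sqrt{\Delta})$ be a quadratic extension of $F$. We prove that the maximum of $\dimtwo\Sh(E^d/K)[2]-\dimtwo\Sh(E^d/F)[2]$ over the quadratic twists of size at most $X$ is $(2+o(1))\log X/\log\log X$. We also prove that this difference is unbounded for every nonzero abelian variety and every nontrivial finite extension $K/F$. In this generality we find its maximum, up to a bounded error, in terms of the number of primes at which the twist ramifies.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be an abelian variety over a number field $F$. The \emph{Shafarevich-Tate group} $\Sh(A/F)$ classifies the torsors under $A$ that have a point over every completion of $F$. Its $p$-torsion is finite for each prime $p$. Beginning with Cassels \cite{Cassels}, many families have been found in which this $p$-torsion is unbounded. Rohrlich \cite[Appendix]{HL} used quadratic twists, Clark and Sharif \cite{ClarkSharif} varied the field, and Matsuno \cite{Matsuno} varied the curve while keeping a cyclic extension of $\Q$ fixed. See also \cite{Shiga} for varying quadratic fields.

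Yu \cite{Yu} fixed both an elliptic curve $E/\Q$, of discriminant $\Delta$, and a quadratic field $K$. Assuming $E(\Q)[2]=0$ and $K\neq\Q(\sqrt\Delta)$, he proved that
$$
\dimtwo\Sh(E^d/K)[2]-\dimtwo\Sh(E^d/\Q)[2]
$$
is unbounded as $E^d$ runs through the quadratic twists of $E$.

Typical twists have since been studied in detail. Morgan and Paterson \cite{MP} showed that if $K\not\subset\Q(E[2])$, then $\dimtwo\Sel_2(E^d/K)$ exceeds any given bound for almost all $d$. Together with Smith's distribution theorem \cite[Theorem 1.5]{SmithI}, this gives the same conclusion for the difference above, under Yu's hypotheses. For curves with full rational $2$-torsion and no rational cyclic $4$-isogeny, Morgan and Paterson also found that $\dimtwo\Sh(E^d/K)[2]$ is usually about $\log\log|d|$. Recently Kim and Yu \cite{KimYu} constructed twists with bounded rank and unbounded $\Sh[2]$ over the ground field itself, for every elliptic curve over a number field and for certain abelian varieties.

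In this paper we determine how large Yu's difference can be, and we remove all the hypotheses from his theorem. Let $A/F$ have dimension $g\ge1$, and let $K/F$ be an extension of finite degree $m\ge2$. For $d\in F^\times/(F^\times)^2$, let $\omega(d)$ be the number of finite primes of $F$ that ramify in $F(\sqrt d)$, and let $\|d\|$ be the product of their norms. If $F=\Q$ and $d$ is a squarefree integer, then $\|d\|$ is $|d|$ or $2|d|$. Put
$$
\delta(d):=\dimtwo\Sh(A^d/K)[2]-\dimtwo\Sh(A^d/F)[2],\qquad \cM(X):=\max_{\|d\|\le X}\delta(d).
$$
Our main result is the following.

\begin{thm}\label{main}
Let $A$ be an elliptic curve over $F$ of discriminant $\Delta$, and let $K\neq F(\sqrt\Delta)$ be a quadratic extension of $F$. Then, as $X\to\infty$,
$$
\cM(X)=(2+o(1))\frac{\log X}{\log\log X}.
$$
\end{thm}

If a twist is measured by $\omega(d)$, we obtain a sharp result with no hypothesis on $A$ or $K$.

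\begin{thm}\label{all}
For every $A/F$ and $K/F$ as above, there is a constant $C$ with the following properties.
\begin{enumerate}
\item For every $d$ we have $\delta(d)\le 2g(m-1)\omega(d)+C$.
\item For every integer $n\ge C$, there are infinitely many $d$ with
$$
\omega(d)\le n,\qquad \rk(A^d(K))\le C,\qquad \delta(d)\ge 2g(m-1)n-C.
$$
At least one of them satisfies $\|d\|\le\exp(Cn^2)$.
\end{enumerate}
\end{thm}

The last assertion gives at once

\begin{cor}\label{coro}
For every nonzero abelian variety $A/F$ and every nontrivial finite extension $K/F$, the function $\delta$ is unbounded, and $\cM(X)\gg\sqrt{\log X}$ for large $X$.
\end{cor}

For an elliptic curve $A$, the only possible quadratic extension of $F$ inside $F(A[2])$ is $F(\sqrt\Delta)$. So Theorem \ref{main} is the case $g=1$, $m=2$ of the next statement.

\begin{thm}\label{general}
Suppose there is a field $F\subset K_0\subset K$ with $[K:K_0]=2$ and $K\not\subset K_0(A[2])$. Then
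$$
\max(2,g)+o(1)\le \cM(X)\,\frac{\log\log X}{\log X}\le 2g(m-1)+o(1).
$$
\end{thm}

\begin{rem}
These results are unconditional. We assume neither the finiteness of $\Sh$ nor any Riemann hypothesis. We do not determine the order of $\cM(X)$ when the hypothesis of Theorem \ref{general} fails; see Remark \ref{open}.
\end{rem}

\subsection{Strategy of the proof}
Put $s(d):=\dimtwo\Sel_2(A^d/K)-\dimtwo\Sel_2(A^d/F)$. For $k=F$ or $K$, the Kummer sequence gives
$$
\dimtwo\Sel_2(A^d/k)=\rk(A^d(k))+\dimtwo A(k)[2]+\dimtwo\Sh(A^d/k)[2].
$$
Therefore
\begin{equation}\label{basic}
s(d)-\rk(A^d(K))-2g\le\delta(d)\le s(d).
\end{equation}
The upper bounds in our theorems come from a short estimate for $s(d)$. For the lower bound in Theorem \ref{main} we keep the outline of \cite{Yu}, and look for $d$ such that
\begin{enumerate}
\item $\dimtwo\Sel_2(A^d/K)\ge 2n-o(n)$,
\item $\dimtwo\Sel_2(A^d/F)=o(n)$,
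\item $\rk(A^d(K))=o(n)$.
\end{enumerate}
The new requirement is $\|d\|\le n^{n+o(n)}$. Condition (i) is obtained by making $d$ ramify at $n$ small inert primes, and these use up almost all of the permitted size. So (ii) and (iii) must be arranged by an extra factor of size $n^{o(n)}$. This is too small for the unconditional Chebotarev theorem in fields ramified at the $n$ primes.

We therefore choose the $n$ primes at random from a slightly larger supply, and use a large sieve (Section \ref{sec:sieve}) to show that the relevant character sums almost always cancel. For (iii) we use the way a second descent varies under twisting (Section \ref{sec:rank}). That step works for all abelian varieties, and it is also the main ingredient of Theorem \ref{all}.

\section{Selmer ranks over $K$}
We first fix notation for the whole paper. For $d$ in the multiplicative group of a field $k$, let $\chi_d:G_k\to\Ftwo$ be the character of $k(\sqrt d)$. For an abelian variety $J/k$, we identify $J^d(\overline k)$ with $J(\overline k)$, on which $\sigma$ then acts as $(-1)^{\chi_d(\sigma)}\sigma$. In particular $J^d[2]=J[2]$. We identify $\mu_2$ with $\Ftwo$ and write $\langle\ ,\ \rangle$ for the Weil pairing on $J[2]\times J^\vee[2]$.

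Let $B$ be the Weil restriction of $A_K$ to $F$. It has dimension $gm$, and by Shapiro's lemma
$$
B^d(F)=A^d(K),\qquad \Sel_2(B^d/F)\cong\Sel_2(A^d/K).
$$
Let $\cJ$ be a set of representatives for the $F$-isomorphism classes of $F$-simple abelian varieties that are isogenous over $F$ to an abelian subvariety of $B$. An isogeny class over a number field contains finitely many isomorphism classes \cite{Faltings,Zarhin}, so $\cJ$ is finite. Fix a finite Galois extension $L/F$ containing $K$, $\sqrt{-1}$, $F(B[4])$, and $F(J[2])$ for all $J\in\cJ$.

Fix a finite set $S$ of places of $F$ containing the places above $2\infty$, the primes of bad reduction of $A$, and the primes that ramify in $L$. We take $S$ so large that the rings of $S$-integers of $F$ and of $L$ are principal. A prime of $F$, or of an extension of $F$, is \emph{good} if it does not lie above $S$. For each good prime $q$ of $F$ or $L$, fix a generator $\pi_q$ of $q$ in the corresponding ring of $S$-integers. Unless otherwise indicated, implied constants depend only on $A,F,K,L,S$.

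\begin{defn}
For a finite set $T$ of good primes of $F$, put $N(T):=\prod_{q\in T}Nq$ and $\pi_T:=\prod_{q\in T}\pi_q$. Let $G_T$ be the Galois group of the maximal extension of $F$ unramified outside $S\cup T$. For $d\in F^\times$, let $T(d)$ be the set of good primes at which $d$ has odd valuation.
\end{defn}

Thus $\omega(d)=|T(d)|+O(1)$, $\|d\|\asymp N(T(d))$, and $\Sel_2(A^d/F)\subset H^1(G_{T(d)},A[2])$. If $M$ is a fixed finite $\Ftwo[G_\emptyset]$-module, then restriction to the inertia groups at $T$ gives
\begin{equation}\label{size}
\dimtwo H^1(G_T,M)\le|T|\dimtwo M+O(1).
\end{equation}

We use two standard duality statements. First, for an abelian variety $J$ over a local field, the Kummer images of $J$ and $J^\vee$ are orthogonal complements under the local Tate pairing \cite[I.3]{Milne}. In odd residue characteristic the Kummer image of $J$ has the same dimension as the group of rational $2$-torsion points, and it is the unramified subgroup if $J$ has good reduction.

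Second, let $M$ be a finite $\Ftwo[G_k]$-module over a number field $k$, and put $M^*=\Hom(M,\mu_2)$. Let $\cL_v\subset H^1(k_v,M)$ be local conditions, almost all equal to the unramified subgroup. The Greenberg-Wiles formula \cite[Theorem 8.7.9]{NSW} states that
\begin{multline}\label{GW}
\dimtwo\Sel_{\cL}(M)-\dimtwo\Sel_{\cL^\perp}(M^*)=\dimtwo H^0(k,M)-\dimtwo H^0(k,M^*)\\
+\sum_v\left(\dimtwo\cL_v-\dimtwo H^0(k_v,M)\right).
\end{multline}

\begin{lem}\label{local}
Let $k$ be a $p$-adic field with $p$ odd, and let $J/k$ be an abelian variety with good reduction and $J[2]\subset J(k)$. Let $U\subset H^1(k,J[2])=\Hom(G_k,J[2])$ be the unramified subgroup, and let $\kappa:J[2]\to U$ be the restriction of the Kummer map of $J$. If $d\in k^\times$ has odd valuation, then the Kummer image of $J^d$ is
$$
\alpha(d)=\{\kappa(x)+\chi_d\otimes x: x\in J[2]\}.
$$
In particular $H^1(k,J[2])=U\oplus\alpha(d)$, and $\alpha(d)\cap\alpha(ud)=0$ for a nonsquare unit $u$.
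\end{lem}

\begin{proof}
Some element of inertia acts on $J^d[2^\infty]$ as $-1$, so $J^d(k)[2^\infty]=J[2]$. Since $p$ is odd, it follows that $J[2]\to J^d(k)/2J^d(k)$ is an isomorphism. If $2y=x\in J[2]$, then the Kummer cocycle of $x$ on $J^d$ is
$$
\sigma\mapsto(-1)^{\chi_d(\sigma)}\sigma y-y=\kappa(x)(\sigma)+\chi_d(\sigma)x.
$$
The last two assertions follow on restricting to inertia.
\end{proof}

\begin{prop}\label{upper}
We have $\delta(d)\le 2g(m-1)\omega(d)+O(1)$.
\end{prop}

\begin{proof}
The trace $B^d\to A^d$ induces a surjection $B[2]\to A[2]$. Its kernel $M$ has dimension $2g(m-1)$ and does not depend on $d$. The kernel of $\Sel_2(B^d/F)\to\Sel_2(A^d/F)$ lies in the image of $H^1(G_{T(d)},M)$. Now apply \eqref{size} and \eqref{basic}.
\end{proof}

For the rest of this section, assume the hypothesis of Theorem \ref{general}. Let $\cQ$ be the set of good primes of $F$ that split completely in $F(A[2])$ and lie below a prime of $K_0$ that is inert in $K$. Some $\sigma\in\Gal(L/K_0(A[2]))$ acts nontrivially on $K$, and $\cQ$ contains the good primes whose Frobenius class contains $\sigma$. Hence $\cQ$ has positive density. The following source of Selmer classes goes back to Kramer \cite{Kramer}, and is the one used in \cite{Matsuno,Yu,MP}.

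\begin{prop}\label{overK}
We have $\dimtwo\Sel_2(A^d/K)\ge 2g\,|T(d)\cap\cQ|-O(1)$.
\end{prop}

\begin{proof}
Above each $q\in T(d)\cap\cQ$ choose a prime $\q$ of $K_0$ that is inert in $K$. Let $W\subset H^1(K_0,A[2])$ be defined by no condition at the chosen primes and by the Kummer conditions of $A^d$ elsewhere. In \eqref{GW}, each chosen prime contributes $4g-2g$, and the other good primes contribute $0$. So $\dimtwo W\ge 2g|T(d)\cap\cQ|-O(1)$.

At a chosen prime, restriction to the unramified quadratic extension kills the unramified homomorphisms. By Lemma \ref{local}, restriction therefore maps $W$ into $\Sel_2(A^d/K)$. Its kernel lies in $H^1(K/K_0,A(K)[2])$, which has dimension at most $2g$.
\end{proof}

\section{Selmer ranks over $F$}
We now choose local twists that keep the Selmer group over $F$ small. For $g=1$ this is a version of the argument of \cite[Section 3]{Yu}, which builds on \cite{MR}. Put $c_1:=0$, and $c_g:=g$ for $g\ge2$.

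\begin{prop}\label{overF}
Let $T$ be a finite set of good primes that split completely in $F(A[2])$. There are uniformizers $\varpi_q\in F_q$, for $q\in T$, with the following property. Suppose $d\in F^\times$ and $T'$ is a finite set of good primes such that $T(d)\subset T\cup T'$ and $d\in\varpi_q(F_q^\times)^2$ for all $q\in T\setminus T'$. Then
$$
\dimtwo\Sel_2(A^d/F)\le c_g|T|+O(1+|T'|).
$$
\end{prop}

\begin{proof}
Write $\alpha_v(d)$ for the Kummer image of $A^d$ over $F_v$. For a tuple of uniformizers $\varpi=(\varpi_q)$, let $\Sel(\varpi)$ be defined by the conditions $\alpha_q(\varpi_q)$ at $q\in T$ and $\alpha_v(1)$ elsewhere. Outside $S\cup T'$ these conditions agree with those defining $\Sel_2(A^d/F)$. So it suffices to find $\varpi$ with $\dimtwo\Sel(\varpi)\le c_g|T|+O(1)$.

Take any $\varpi$, and obtain $\varpi'$ by multiplying each entry by a nonsquare unit. Both $\Sel(\varpi)$ and $\Sel(\varpi')$ lie in $H^1(G_T,A[2])$. By Lemma \ref{local}, their intersection lies in $H^1(G_\emptyset,A[2])$. By \eqref{size}, one of them has dimension at most $g|T|+O(1)$. This settles the case $g\ge2$.

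Now let $g=1$. Starting from $\Sel_2(A/F)$, we change the conditions at the primes of $T$ one at a time, without increasing the dimension. Let $q$ be the next prime, and let $I\subset H^1(F_q,A[2])$ be the image of the global classes satisfying the current conditions away from $q$. If we impose a condition $W$ at $q$, the resulting Selmer group has dimension $\dimtwo(I\cap W)$ plus a number independent of $W$. The current condition at $q$ is the unramified subgroup $U$. Let $W_0=\alpha_q(\pi_q)$ and $W_1=\alpha_q(u\pi_q)$, where $u$ is a nonsquare unit. We must show that
$$
\dimtwo(I\cap W_i)\le\dimtwo(I\cap U)\quad\text{for some } i.
$$

We may assume that $I$ meets both $W_i$ nontrivially. All the current conditions are isotropic, so $I$ is isotropic by global reciprocity, and $\dimtwo I\le2$. As $W_0\cap W_1=0$, both intersections are lines. Write their generators as
$$
w_0=\kappa(x_0)+\chi_{\pi_q}\otimes x_0,\qquad w_1=\kappa(x_1)+\chi_{\pi_q}\otimes x_1+\chi_u\otimes x_1,
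$$
with $x_0,x_1\neq0$. Since $W_0$ and $U$ are isotropic, the Tate pairing of $w_0$ and $w_1$ equals that of $\chi_{\pi_q}\otimes x_0$ and $\chi_u\otimes x_1$, which is $\langle x_0,x_1\rangle$. This must vanish, so $x_0=x_1$. Then $w_0+w_1=\chi_u\otimes x_0$ is a nonzero element of $I\cap U$.
\end{proof}

\section{Character sums}\label{sec:sieve}
For an Artin character $\rho$ of a number field and a prime $\p$, let $\rho(\p)$ be the value of $\rho$ at Frobenius if $\rho$ is unramified at $\p$, and $0$ otherwise. The next estimate is proved by Linnik's method of applying a large sieve to a high power of a sum over primes; compare \cite{DK}. We include a proof of the form we need.

\begin{prop}\label{sieve}
Given a number field $k$ and $D,\lambda\ge1$, there is a constant $C$ with the following property. Suppose $Y\ge C$ and $\log Y\le Z\le Y^{1/C}$, and let $P$ be a set of primes of $k$ of norm at most $Y$. Consider the irreducible characters $\rho$ of $G_k$ that factor through a finite $2$-group, have degree at most $D$, and have conductor of norm at most $Y^\lambda$. At most $Z^C$ of them satisfy
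$$
\Big|\sum_{\p\in P}\rho(\p)\Big|\ge Y/Z.
$$
\end{prop}

We call the characters counted here \emph{exceptional}.

\begin{proof}
In this proof constants may depend on $k,D,\lambda$. Extend $\rho$ multiplicatively to squarefree ideals, and by zero to other ideals. For $U\ge3$ put
$$
\Sigma(\rho,\rho'):=\sum_{\fa}\rho(\fa)\overline{\rho'(\fa)}\exp(-N\fa/U).
$$
Taking $s=1+1/\log U$, we have $\Sigma(\rho,\rho)\ll U^s\zeta_k(s)^{D^2}\ll U(\log U)^{D^2}$.

Suppose $\rho\neq\rho'$. The character $\rho\overline{\rho'}$ has no trivial constituent, and its conductor has norm at most $Y^{2D\lambda}$. Since $2$-groups are monomial, $L(s,\rho\overline{\rho'})$ is a product of at most $D^2$ Hecke $L$-functions of nontrivial finite order characters of fields of bounded degree. It is therefore entire. By the convexity bound \cite[Chapter 5]{IK}, it is $\ll(Y|s|)^{O(1)}$ for $\mathrm{Re}(s)\ge3/4$. We have
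$$
\sum_\fa\rho(\fa)\overline{\rho'(\fa)}N\fa^{-s}=L(s,\rho\overline{\rho'})\prod_\p E_\p(s),
$$
where $E_\p$ is a polynomial in $N\p^{-s}$ of bounded degree with bounded coefficients. Apart from the $O(\log Y)$ ramified primes, $E_\p(s)=1+O(|N\p^{-2s}|)$. So the product is holomorphic and $\ll Y^{O(1)}$ for $\mathrm{Re}(s)\ge3/4$. Mellin inversion and a shift of contour give $\Sigma(\rho,\rho')\ll Y^cU^{3/4}$ for a constant $c>0$. Fix an integer $\ell\ge4c+4$ and take $U=Y^\ell$. Then $\Sigma(\rho,\rho')\ll U/Y$.

Take $C\ge4\ell$ large, so that $Z^{2\ell}\le Y^{1/2}$. Let $\rho_1,\dots,\rho_R$ be distinct exceptional characters, and let $\mathcal N$ be the set of products of $\ell$ distinct primes of $P$. Then $|\mathcal N|\ll U$ and
$$
\ell!\,\Big|\sum_{\fa\in\mathcal N}\rho_i(\fa)\Big|\ge(Y/Z)^\ell-O(Y^{\ell-1})\gg U/Z^\ell.
$$
For suitable complex numbers $\theta_i$ of modulus $1$, the Cauchy-Schwarz inequality now gives
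$$
\frac{R^2U^2}{Z^{2\ell}}\ll\Big|\sum_{\fa\in\mathcal N}\sum_i\theta_i\rho_i(\fa)\Big|^2\ll U\sum_{i,j}|\Sigma(\rho_i,\rho_j)|\ll RU^2Z^{D^2}+\frac{R^2U^2}{Y}.
$$
The last term can be absorbed on the left. Hence $R\ll Z^{2\ell+D^2}$, and $R\le Z^C$ if $C$ is large enough.
\end{proof}

\begin{defn}
For each large $Y$, fix a set $P(Y)$ of good primes $p$ of $F$ such that
\begin{enumerate}
\item each $p$ splits completely in $L$ and has $Y/2<Np\le Y$,
\item all the $\pi_p$ have the same image in $\prod_{v\in S}F_v^\times/(F_v^\times)^2$,
\item $|P(Y)|\gg Y/\log Y$.
\end{enumerate}
Such a set exists by the Chebotarev theorem for $L/F$ and the pigeonhole principle.
\end{defn}

If $p,p'\in P(Y)$, then $\pi_p\pi_{p'}$ is a square at every place of $S$. So for a good prime $q\neq p,p'$, Hilbert reciprocity gives the following identity of quadratic residue symbols:
\begin{equation}\label{recip}
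\leg{\pi_p\pi_{p'}}{q}=\leg{\pi_q}{p}\leg{\pi_q}{p'}.
\end{equation}

\section{Mordell-Weil ranks over $K$}\label{sec:rank}
In this section we show that, for most $d$, the rank of $A^d(K)$ can be made small by a further twist at two primes of moderate size.

\begin{defn}
Let $J\in\cJ$. The restriction of a class $a\in H^1(F,J[2])$ to $G_L$ is a homomorphism, whose image is a $G_F$-submodule of $J[2]$. We call $a$ \emph{full} if this image is $J[2]$.
\end{defn}

Our second descent will apply only to full classes. We first show that this is no loss if we move within an isogeny class. For elliptic curves, passing to an isogenous curve for a similar purpose is an idea of Smith \cite[Section 1.2]{SmithG}.

\begin{lem}\label{isogeny}
Let $d\in F^\times$. Each isogeny class in $\cJ$ has a member $J$ with the following property. If $h=\dim J$ and $r=\rk(J^d(F))$, then the image of $J^d(F)$ in $H^1(F,J[2])$ contains $O(2^{r-r/(2h)})$ classes that are not full.
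\end{lem}

\begin{proof}
The numbers $h$ and $r$ are constant on the isogeny class. Let $\Lambda(J)$ be $J^d(F)$ modulo torsion. For an $F$-isogeny $\phi:J'\to J$, put
$$
i(\phi):=[\Lambda(J):\phi\Lambda(J')]\cdot(\deg\phi)^{-r/(2h)}.
$$
This is multiplicative under composition. Suppose $J'=J$. As $J$ is simple, $\Q(\phi)$ is a number field. Both $\Lambda(J)\otimes\Q$ and $H_1(J(\mathbf C),\Q)$ are vector spaces over it, and their dimensions over $\Q$ are $r$ and $2h$. Comparing the determinants of $\phi$ on these spaces gives $i(\phi)=1$. It follows that in general $i(\phi)$ depends only on $J'$ and $J$; denote it by $i(J',J)$. Fix $J_0$ in the class, and choose $J$ to minimize $i(J,J_0)$. Then $i(J',J)=i(J',J_0)/i(J,J_0)\ge1$ for every $J'$ in the class.

Let $R$ be the image of $J^d(F)$ in $H^1(F,J[2])$, so that $|R|\ll2^r$. Let $M\subsetneq J[2]$ be a submodule. Multiplication by $2$ factors through an isogeny $\phi:J/M\to J$ with kernel $J[2]/M\neq0$. The composite $J^d(F)\to R\to H^1(F,J[2]/M)$ is the Kummer map of $\phi$. Since $i(\phi)\ge1$, its image has at least $2^{r/(2h)}$ elements. The classes $a\in R$ with $a(G_L)\subset M$ map into the fixed finite group $H^1(L/F,J[2]/M)$, so there are $O(|R|2^{-r/(2h)})$ of them. Summing over $M$ proves the lemma.
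\end{proof}

Now fix $d\in F^\times$ and a large $Y$, and put $T=T(d)$ and $P=P(Y)\setminus T$. Above each $p\in P(Y)$ we fix, independently of $d$, a prime of $\overline F$. It determines a prime $\p$ of $L$, an inclusion $G_{F_p}\subset G_L$, and a Frobenius element $\varphi_p$ up to inertia.

Let $H$ be the image of $G_L$ in $G_T$, and let $\Gamma$ be the maximal elementary abelian $2$-quotient of $H$. By Shapiro's lemma and \eqref{size}, $\dimtwo\Gamma\ll1+|T|$. For $x\in\Gamma$, let $P_x$ be the set of $p\in P$ for which $\varphi_p$ maps to $x$. In each nonempty $P_x$ fix a prime $p_x$, and put
$$
e_p:=\pi_p\pi_{p_x}\qquad(p\in P_x).
$$
For $q\in T$ the character $\chi_{\pi_q}|_H$ factors through $\Gamma$. So by \eqref{recip}, $e_p$ is a square at every place of $S\cup T$.

Let $J\in\cJ$, and put
$$
V:=\Sel_2(J^d/F),\qquad V^*:=\Sel_2((J^\vee)^d/F).
$$
By \eqref{GW} we have $|V|\ll|V^*|$. Choosing linear sections, we regard the elements of $V$ and $V^*$ as cocycles on $G_T$. Their restrictions to $H$ are homomorphisms that factor through $\Gamma$. Let $V_x\subset V$ and $V_x^*\subset V^*$ be the subspaces of cocycles that vanish at $x$. They have index $O(1)$.

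For $p\in P_x$, let $R_p$ be the image of $J^{de_p}(F)$ in $H^1(F,J[2])$. The Kummer conditions of $J^d$ and $J^{de_p}$ agree away from $p$ and $p_x$. So every class in $R_p$ that is locally trivial at these two primes lies in $V_x$. Hence
\begin{equation}\label{index}
|R_p\cap V_x|\gg|R_p|\ge2^{\rk(J^{de_p}(F))}.
\end{equation}

For $a\in V$ and $b\in V^*$, the class of $a\cup b$ is locally trivial everywhere. The ring of $(S\cup T)$-integers of $F$ is principal, so $H^2(G_T,\mu_2)$ injects into the Brauer group of $F$ (see \cite[Section 8.3]{NSW}). Thus there is a continuous cochain $\gamma_{a,b}:G_T\to\Ftwo$ with
$$
\partial\gamma_{a,b}=a\cup b.
$$
For each $a$, we choose $\gamma_{a,b}$ to be linear in $b$.

The next lemma is a form of Smith's formula for the variation of the Cassels-Tate pairing \cite[Theorem 3.2]{Smith16}; see also \cite[Section 3]{Morgan} and \cite[Section 3]{KimYu}. We prove it directly.

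\begin{lem}\label{descent}
Let $p,p'\in P_x$ and $a\in V_x\cap R_p\cap R_{p'}$. Then $\gamma_{a,b}(\varphi_p)=\gamma_{a,b}(\varphi_{p'})$ for all $b\in V_x^*$.
\end{lem}

\begin{proof}
We may assume $p\neq p'$. Write $\gamma=\gamma_{a,b}$ and $\psi=\chi_{\pi_p\pi_{p'}}$. Let $y_1\in J^{de_p}(F)$ and $y_2\in J^{de_{p'}}(F)$ have Kummer class $a$. Choose $z_i\in J(\overline F)$ with $4z_i=y_i$, and let $a_i:G_F\to J[4]$ be the coboundary of $z_i$ for the corresponding twisted action. After changing $z_i$ by a $4$-torsion point, we may assume $2a_1=2a_2=a$ as cochains.

The cochain $u=a_2-a_1$ takes values in $J[2]$. The two twisted actions differ by $(-1)^\psi$. Computing with the first one, we get
$$
\partial u(\sigma,\tau)=\left(1-(-1)^{\psi(\sigma)}\right)\sigma a_2(\tau)=\psi(\sigma)\,\sigma a(\tau).
$$
So $\partial u=\psi\cup a$, and $u\cup b+\psi\cup\gamma$ is a $2$-cocycle with values in $\Ftwo$. Its local invariants sum to zero. We compute them.

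If $v\in S\cup T$, then $\psi$ vanishes on $G_{F_v}$, and both twisted actions of $G_{F_v}$ agree with that of $J^d$. So on $G_{F_v}$ the cochain $u$ is the coboundary of $z_2-z_1$, and its class lies in the Kummer image of $J^d$. It is therefore orthogonal to $b$, and the invariant is $0$.

If $v\in\{p,p',p_x\}$, then $a$ and $b$ restrict to unramified homomorphisms on $G_{F_v}$ that kill $\varphi_v$. So they vanish identically, and $\gamma$ restricts to an unramified character. The invariant is that of $\psi\cup\gamma$. It equals $\gamma(\varphi_v)$ if $\psi$ ramifies at $v$, that is, if $v\in\{p,p'\}$, and it equals $0$ otherwise.

At every other place all the cochains are unramified, and the invariant is $0$. Hence $\gamma(\varphi_p)+\gamma(\varphi_{p'})=0$.
\end{proof}

\begin{defn}
For $a\in V$ and $b\in V^*$, let $T(a,b)$ be the set of $q\in T$ for which there are $\sigma\in H$ and $\tau$ in an inertia subgroup of $H$ above $q$ with
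$$
\langle a(\sigma),b(\tau)\rangle\neq\langle a(\tau),b(\sigma)\rangle.
$$
\end{defn}

Since $L/F$ is unramified at $T$, all the inertia subgroups of $G_T$ above $T$ lie in $H$.

\begin{lem}\label{few}
Let $a\in V$ be full and let $j\ge0$. The number of $b\in V^*$ with $|T(a,b)|\le j$ is at most $2^{O(1+j)}\sum_{i\le j}\binom{|T|}{i}$.
\end{lem}

\begin{proof}
Fix $T_1\subset T$ with $|T_1|\le j$. The $b$ with $T(a,b)\subset T_1$ form a subspace $W$, and it suffices to show $\dimtwo W\ll1+j$. Choose $\sigma_1,\dots,\sigma_{2\dim J}\in H$ such that the $a(\sigma_i)$ form a basis of $J[2]$. The $b\in W$ that kill every $\sigma_i$ form a subspace of bounded codimension. For such $b$, and for $\tau$ in an inertia group above $T\setminus T_1$, we have
$$
\langle a(\sigma_i),b(\tau)\rangle=\langle a(\tau),b(\sigma_i)\rangle=0
$$
for all $i$. So $b(\tau)=0$. Thus $b\in H^1(G_{T_1},J^\vee[2])$, and \eqref{size} applies.
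\end{proof}

\begin{prop}\label{rank}
For each $0<\eta\le1$ there is a constant $C(\eta)$ with the following property. Let $n\ge1$ be an integer and let $X\ge3$ satisfy $(2^n\log X)^{C(\eta)}\le X$. Then there is a family $\cB$ of at most $(2^n\log X)^{C(\eta)}$ finite sets of good primes of $F$ for which the following holds.

Suppose $|T(d)|\le n$ and $N(T(d))\le X$. Let $j\ge0$ be an integer such that every member of $\cB$ contained in $T(d)$ has at most $j$ elements. Then there are $p,p'\in P(X^\eta)\setminus T(d)$, possibly equal, such that $e=\pi_p\pi_{p'}$ is a square at every place of $S\cup T(d)$ and
$$
\rk(A^{de}(K))\ll1+j+\log\sum_{i\le j}\binom ni.
$$
The implied constant does not depend on $\eta$.
\end{prop}

\begin{proof}
Take $Y=X^\eta$ and use the notation above. Fix a constant $c\ge1$ such that $|V||\Gamma|\le2^{cn}$ for all $J\in\cJ$ whenever $|T(d)|\le n$. Put $Z=2^{cn}\log X$ and $D=4^{gm}$.

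For a character $\rho$ of $G_L$, let $T(\rho)$ be the set of good primes of $F$ lying below a prime where $\rho$ ramifies. Suppose that $\rho$ has degree at most $D$, that it factors through a $2$-group of order at most $2D^2$, and that $N(T(\rho))\le X$. Then its conductor has norm at most $X^{c'}$ for a constant $c'\ge1$. Indeed, $\rho$ is tame at the good primes, and each completion of $L$ above $S$ has only finitely many extensions of degree at most $2D^2$.

Apply Proposition \ref{sieve} to $L$, with $\lambda=c'/\eta$, and to the set of primes $\p$ chosen above $P(Y)$. Let $\cB$ consist of the sets $T(\rho)$ for exceptional $\rho$. This family does not depend on $d$. If $C(\eta)$ is large enough, then the hypotheses of Proposition \ref{sieve} hold and $\cB$ has the required size. Moreover $n\le Z\le Y^{1/2}$ and $Y$ is large, so that $n\le Y/Z$ and $|P|\gg Y/\log Y$.

Now let $d$ and $j$ be as in the statement, and fix $J\in\cJ$. We claim that
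\begin{equation}\label{cancel}
\sum_{p\in P_x}(-1)^{\gamma_{a,b}(\varphi_p)}\ll Y/Z\qquad\text{if } a\in V_x,\ b\in V_x^*,\ |T(a,b)|>j.
\end{equation}
Give $J[2]\times J^\vee[2]\times\Ftwo$ the Heisenberg group law
$$
(y,y^*,t)(z,z^*,t')=(y+z,\ y^*+z^*,\ t+t'+\langle y,z^*\rangle).
$$
Then $(a,b,\gamma_{a,b})$ is a homomorphism from $H$ to this group. The group has a representation of degree $|J[2]|$ whose character is $|J[2]|(-1)^t$ at $(0,0,t)$ and $0$ elsewhere. Let $\rho_{a,b}$ be the pullback of this character to $H$.

Let $\xi:\Gamma\to\{\pm1\}$ be a character, and let $\rho$ be an irreducible constituent of $\xi\rho_{a,b}$. If $\sigma$ and $\tau$ are as in the definition of $T(a,b)$, their commutator acts as $-1$ in the representation with character $\rho$. So $\tau$ acts nontrivially. Hence $T(a,b)\subset T(\rho)\subset T$. It follows that $T(\rho)\notin\cB$, so $\rho$ is not exceptional. Omitting the at most $n$ primes of $P(Y)\cap T$ and adding up the constituents, we obtain
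$$
\sum_{p\in P}\xi(\varphi_p)\rho_{a,b}(\varphi_p)\ll Y/Z+n\ll Y/Z.
$$
Multiplying by $\xi(x)$ and averaging over $\xi$ proves \eqref{cancel}.

Let $a\in V_x$ be full, and suppose $a\in R_{p'}$ for some $p'\in P_x$. For $p\in P_x$, consider the mean of $(-1)^{\gamma_{a,b}(\varphi_p)+\gamma_{a,b}(\varphi_{p'})}$ over $b\in V_x^*$. It is $0$ or $1$, because the exponent is linear in $b$. By Lemma \ref{descent}, it is $1$ if $a\in R_p$. So by \eqref{cancel} and Lemma \ref{few},
$$
\#\{p\in P_x:a\in R_p\}\le\frac1{|V_x^*|}\sum_{b\in V_x^*}\Big|\sum_{p\in P_x}(-1)^{\gamma_{a,b}(\varphi_p)}\Big|\ll\frac{\Theta|P_x|}{|V^*|}+\frac YZ,
$$
where $\Theta=2^{O(1+j)}\sum_{i\le j}\binom ni\ge1$. This bound is trivially true if there is no such $p'$. Summing over $a$ and $x$, and using $|V|\ll|V^*|$, we find
$$
\sum_{x\in\Gamma}\sum_{p\in P_x}\#\{a\in R_p\cap V_x:a\text{ is full}\}\ll\Theta|P|+\frac{|V||\Gamma|Y}{Z}\ll\Theta|P|.
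$$

The sets $P_x$ and the elements $e_p$ do not depend on $J$. Summing over $J$, we conclude that there are $x$ and $p\in P_x$ such that, for every $J\in\cJ$, the group $R_p\cap V_x$ contains $O(\Theta)$ full classes. In each isogeny class, take the member $J$ given by Lemma \ref{isogeny} for the twist $de_p$. If $r=\rk(J^{de_p}(F))$ and $h=\dim J$, then \eqref{index} yields
$$
2^r\ll\Theta+2^{r-r/(2h)}.
$$
Hence $r\le\log_2\Theta+O(1)$. Finally, $\rk(A^{de_p}(K))=\rk(B^{de_p}(F))$ is a sum of at most $gm$ such ranks. So $e=e_p$ has the required properties.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}
It suffices to prove Theorem \ref{general}. By the prime ideal theorem, a nonzero integral ideal of $F$ of norm at most $X$ has at most
\begin{equation}\label{omega}
(1+o(1))\log X/\log\log X
\end{equation}
distinct prime factors. So the upper bound follows from Proposition \ref{upper}.

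For the lower bound, fix $0<\eta<1/10$ and let $n$ be large in terms of $\eta$. Put
$$
X_0=n^{3n},\qquad Y=X_0^\eta,\qquad j_0=\big\lceil n/\sqrt{\log n}\,\big\rceil,\qquad\cQ_n=\{q\in\cQ:Nq\le n^{1+\eta}\}.
$$
Then $|\cQ_n|\ge n^{1+\eta/2}$, and $\cQ_n$ is disjoint from $P(Y)$. We construct the twist in three steps.

\emph{Step 1: the small primes.} Let $\cB$ be the family given by Proposition \ref{rank} for the parameters $\eta$, $2n$ and $X_0$. Then $|\cB|\le2^{O_\eta(n)}$. Let $\cB'$ be the family of subsets $I\subset\cQ_n$ with $|I|\le n$ and
$$
\Big|\sum_{p\in P(Y)}\leg{\pi_I}{p}\Big|\ge Y/4^n.
$$
For $|I|\le n$ the characters $\chi_{\pi_I}$ are distinct, and their conductors have norm at most $X_0=Y^{1/\eta}$. So Proposition \ref{sieve}, with $Z=4^n$, gives $|\cB'|\le2^{O_\eta(n)}$.

Choose a subset $T\subset\cQ_n$ of size $n$ uniformly at random. If $I$ is a set of at most $2n$ primes, the probability that $|I\cap T|\ge j_0$ is at most
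$$
4^n(n/|\cQ_n|)^{j_0}\le4^n\exp\left(-\tfrac12\eta n\sqrt{\log n}\right).
$$
Since $n$ is large, we can therefore fix $T$ such that
\begin{equation}\label{avoid}
|I\cap T|<j_0\qquad\text{for all } I\in\cB\cup\cB'\text{ with }|I|\le2n.
\end{equation}

\emph{Step 2: the local twists.} Take uniformizers $\varpi_q$, $q\in T$, as in Proposition \ref{overF}. Let $t_q=\pm1$ be the quadratic residue symbol at $q$ of the unit $\pi_T/\varpi_q$. Put $f=[F:\Q]$. Let $\Omega$ be the set of integers of $F$ whose coordinates in a fixed integral basis all lie in $[1,Y^{1/f}]$. We consider the elements
$$
e_0=w\pi_p\pi_{p'},\qquad(w,p,p')\in\Omega\times P(Y)\times P(Y),
$$
with the convention that $\leg{e_0}{q}=0$ if $q$ divides $e_0$. For a nonempty $I\subset T$, equation \eqref{recip} shows that the mean of $\prod_{q\in I}\leg{e_0}{q}$ over all triples is $\beta_1\beta_2^2$, where
$$
\beta_1=\frac1{|\Omega|}\sum_{w\in\Omega}\prod_{q\in I}\leg wq,\qquad\beta_2=\frac1{|P(Y)|}\sum_{p\in P(Y)}\leg{\pi_I}p.
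$$

Suppose $|I|<j_0$. Then $N(I)\le n^{2j_0}=Y^{o(1)}$. The summand of $\beta_1$ has period $N(I)$ in each coordinate, and its sum over a full period is zero. So $\beta_1\ll N(I)Y^{-1/f}$. If instead $|I|\ge j_0$, then $I\notin\cB'$ by \eqref{avoid}, and $\beta_2\ll4^{-n}\log Y$. In both cases $|\beta_1\beta_2^2|<2^{-n}$.

On expanding the product, we see that $\prod_{q\in T}\big(1+t_q\leg{e_0}q\big)$ has positive mean. So we can fix $e_0$ with $\leg{e_0}q\in\{0,t_q\}$ for all $q\in T$. Let $T'$ be the set of good primes dividing $e_0$, and put $d_0=\pi_Te_0$. Then $T(d_0)\subset T\cup T'$, and
$$
d_0\in\varpi_q(F_q^\times)^2\qquad\text{for all }q\in T\setminus T'.
$$
Since $0<|N_{F/\Q}(w)|\ll Y$, the bound \eqref{omega} gives $|T'|\le4\eta n$. Also
$$
N(T(d_0))\ll n^{(1+\eta)n}Y^3=n^{(1+10\eta)n}.
$$

\emph{Step 3: the rank.} We have $|T(d_0)|\le2n$ and $N(T(d_0))\le X_0$. By \eqref{avoid}, a member of $\cB$ contained in $T(d_0)$ has at most $j_0+|T'|\le5\eta n$ elements. Apply Proposition \ref{rank} to $d_0$ with $j=\lfloor5\eta n\rfloor$, and put $d=d_0e$ for the resulting $e$. Since $\sum_{i\le j}\binom{2n}i\le(6n/j)^j$, we get
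$$
\rk(A^d(K))\ll\sqrt\eta\,n,\qquad\|d\|\ll n^{(1+16\eta)n}.
$$
The element $e$ is a square at every prime of $T\setminus T'$, and $|T(e)|\le2$. So Proposition \ref{overK}, and Proposition \ref{overF} with the set $T'\cup T(e)$, give
$$
\dimtwo\Sel_2(A^d/K)\ge2gn-O(\eta n),\qquad\dimtwo\Sel_2(A^d/F)\le c_gn+O(\eta n).
$$
As $2g-c_g=\max(2,g)$, inequality \eqref{basic} shows that
$$
\delta(d)\ge\left(\max(2,g)-O(\sqrt\eta)\right)n.
$$
The implied constant does not depend on $\eta$.

Given a large $X$, take $n=\lfloor(1+17\eta)^{-1}\log X/\log\log X\rfloor$. Then $\|d\|\le X$. Since $\eta$ was arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{all}}
Part (i) is Proposition \ref{upper}. For (ii) we use primes that split completely in $L$, and arrange their mutual residue symbols so that the Selmer group of $B$ is as large as possible. The symbols that occur are the spins and symbols of \cite{FIMR} and \cite[Section 3]{SmithI}.

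Put $G=\Gal(L/F)$ and $l=|G|$. Let $n\ge1$ be odd, and let $Y\ge2^{C_0n}$, where $C_0$ is a sufficiently large constant. Let $\cB$ be the family given by Proposition \ref{rank} for the parameters $\eta=1$, $n+1$ and $X=Y^{n+1}$. As $C_0$ is large, that proposition applies and $|\cB|\le Y^{1/2}$.

Consider the good primes of $F$ with norm in $(Y/2,Y]$ that split completely in $L$. Exclude one prime from each nonempty member of $\cB$, and choose one prime $\q$ of $L$ above each prime that remains. By the Chebotarev theorem and the pigeonhole principle, the chosen primes contain a set $P_0$ with $|P_0|\gg Y/\log Y$ on which the following data are constant:
\begin{itemize}
\item the class of $\pi_\q$ in $L_w^\times/(L_w^\times)^2$, for each place $w$ above $S$;
\item the symbol $\nu(\sigma):=\leg{\sigma\pi_\q}{\q}$, for each $\sigma\neq1$ in $G$.
\end{itemize}
Put $\nu(1)=1$. For distinct $\q,\q'\in P_0$, say that $\q$ is \emph{linked} to $\q'$ if
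$$
\leg{\sigma\pi_\q}{\q'}=\nu(\sigma)\qquad\text{for all }\sigma\in G.
$$

This relation is symmetric. Indeed, let $\epsilon(\sigma)$ be the product of the Hilbert symbols $(\sigma\pi_\q,\pi_{\q'})_w$ over the places $w$ above $S$. It is the same for all $\q,\q'\in P_0$, equal or not. If $\sigma\q\neq\q'$, then Hilbert reciprocity gives
$$
\leg{\sigma\pi_\q}{\q'}\leg{\sigma^{-1}\pi_{\q'}}{\q}=\epsilon(\sigma).
$$
Taking $\q'=\q$ shows that $\epsilon(\sigma)=\nu(\sigma)\nu(\sigma^{-1})$ for $\sigma\neq1$. This also holds for $\sigma=1$, because $\sqrt{-1}\in L$ and so $(\pi_\q,\pi_\q)_w=(\pi_\q,-1)_w=1$. The symmetry follows.

Next we find $n+1$ pairwise linked primes $\q_0,\dots,\q_n$. Let $0\le i\le n$. Suppose we have chosen $\q_0,\dots,\q_{i-1}$, and a set $P_i\subset P_0$ of primes linked to all of them with $|P_i|\ge2^{-(l+1)i}|P_0|$. Put $Z=2^{cn}\log Y$, where the constant $c$ is chosen, independently of $C_0$, so that $Y/Z\le2^{-l-2}|P_i|$.

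For $\q\in P_i$ and nonempty $I\subset G$, consider the quadratic character of $G_L$ attached to $\prod_{\sigma\in I}\sigma\pi_\q$. These characters are distinct, and their conductors have norm at most $Y^{l+1}$. By Proposition \ref{sieve}, at most $Z^{O(1)}$ of them are exceptional for $P_i$. Since $C_0$ is large, this number is less than $|P_i|$. So there is $\q_i\in P_i$ none of whose characters is exceptional. By orthogonality, the set $P_{i+1}$ of primes of $P_i$ linked to $\q_i$ satisfies
$$
|P_{i+1}|\ge2^{-l}|P_i|-Y/Z-2\ge2^{-l-1}|P_i|.
$$
This completes the induction.

Write $\pi_i=\pi_{\q_i}$, and let $q_i$ be the prime of $F$ below $\q_i$. We have arranged that
\begin{equation}\label{linked}
\leg{\sigma\pi_i}{\q_k}=\nu(\sigma)\qquad\text{unless }\sigma=1\text{ and }i=k.
\end{equation}
Put $d_0=N_{L/F}(\pi_0\cdots\pi_n)$, so that $T(d_0)=\{q_0,\dots,q_n\}$. Since $n+1$ is even and $\nu(1)=1$, equation \eqref{linked} shows that $d_0/\pi_k$ is a square in $L_{\q_k}=F_{q_k}$.

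For $1\le i\le n$ and $x\in B[2]$, define
$$
a_{i,x}:=\mathrm{cor}_{L/F}(\chi_{\pi_0\pi_i}\otimes x)\in H^1(F,B[2]).
$$
This class is locally trivial at $S$ and unramified outside $\{q_0,q_i\}$. Its restriction to $G_L$ is $\sum_{\sigma\in G}\chi_{\sigma(\pi_0\pi_i)}\otimes\sigma x$. By \eqref{linked}, the terms with $\sigma\neq1$ vanish locally at every $\q_k$. So the localization of $a_{i,x}$ at $q_k$ is $\chi_{d_0}\otimes x$ if $k\in\{0,i\}$, and $0$ otherwise.

As $B[4]\subset B(F_{q_k})$, the map $\kappa$ of Lemma \ref{local} is zero. That lemma therefore shows that $a_{i,x}\in\Sel_2(B^{d_0}/F)$. Localizing at $q_1,\dots,q_n$, we see that $(x_1,\dots,x_n)\mapsto\sum_ia_{i,x_i}$ is injective on $B[2]^n$. Hence
$$
\dimtwo\Sel_2(B^{d_0}/F)\ge2gmn.
$$

No nonempty member of $\cB$ is contained in $T(d_0)$. So we may apply Proposition \ref{rank} with $j=0$. It gives a twist $d=d_0e$ with $\rk(A^d(K))=O(1)$. The Kummer conditions of $B^d$ and $B^{d_0}$ differ at no more than two primes. Using \eqref{size} for the Selmer group over $F$, we get
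$$
\dimtwo\Sel_2(A^d/K)\ge2gmn-O(1),\qquad\dimtwo\Sel_2(A^d/F)\le2gn+O(1).
$$
By \eqref{basic}, $\delta(d)\ge2g(m-1)n-O(1)$. Moreover,
$$
\omega(d)\le n+3+|S|,\qquad Y/2<\|d\|\ll Y^{3(n+1)}.
$$
Letting $Y\to\infty$ gives infinitely many such $d$, and $Y=2^{C_0n}$ gives one with $\log\|d\|\ll n^2$. To obtain (ii) for a given large integer $n'$, take for $n$ the largest odd integer not exceeding $n'-3-|S|$. \qed

\begin{rem}
At the end of \cite{Yu} it is asked whether $\Sh(E^d/K)[2]$ can be large when $d$ has few prime factors. By \eqref{size} we always have $\dimtwo\Sh(A^d/K)[2]\le2gm\,\omega(d)+O(1)$, and the twists just constructed attain this bound. So for a fixed elliptic curve $E$ and a fixed quadratic extension $K$, the least value of $\omega(d)$ with $\dimtwo\Sh(E^d/K)[2]\ge r$ is $r/4+O(1)$.
\end{rem}

\begin{rem}\label{open}
Two questions are left open. The first is the correct constant in Theorem \ref{general} when $g\ge2$ or $m>2$. The second is the order of $\cM(X)$ when that theorem does not apply, where we have only
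$$
\sqrt{\log X}\ll\cM(X)\ll\log X/\log\log X.
$$
For example, let $E/\Q$ have $E(\Q)[2]=0$, and let $K=\Q(\sqrt\Delta)$ be quadratic. Then the local norm maps of $E^d$ are surjective at all good primes, and Kramer's analysis (see \cite[Section 4]{MP}) gives $\delta(d)\le\dimtwo\Sel_2(E^d/\Q)+O(1)$. By \cite[Theorem 1.5]{SmithI}, the twists of $2$-Selmer rank at least $r$ have density $2^{-r^2/2+O(r)}$. This suggests that $\sqrt{\log X}$ is the true order in this case, but we cannot prove it.
\end{rem}

\end{document}
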